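\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,textwidth=6.5in,textheight=9in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dg}{^{\circ}}

\begin{document}

\title{Sliding trajectories and topological entropy for lemon billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_b$ be the billiard map of the symmetric lemon table bounded by two unit circles whose centers are at distance $b$. We prove that $h_{top}(F_b)\ge \frac16\log 2$ for every $b\in[1.5,1.51]$. This gives a short proof of a theorem of Jin and Zhang and removes its exceptional set of parameters. The proof constructs trajectories that slide back and forth along one arc, with four or five reflections on each passage, in any prescribed order.
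\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec.int}

A dynamical system has positive topological entropy when the number of its distinguishable orbit segments grows exponentially with their length. This can be hard to verify for a specific system, especially one with elliptic islands. In this paper we verify it for an interval of lemon billiards by constructing the orbit segments directly.

For $0<b<2$, the lemon table $\cQ(b)$ consists of the points common to two closed unit disks whose centers $O_\ell$ and $O_r$ are at distance $b$. We write $F_b:M_b\to M_b$ for its billiard map. These tables appear in the work of Heller and Tomsovic \cite{HeTo}. On the basis of the simulations in \cite{CMZZ}, Jin and Zhang conjectured that $h_{top}(F_b)>0$ for all $b$, and they proved the following.

\begin{theorem}[Jin and Zhang \cite{JZ}]\label{thm.JZ}
For some $\delta_0>0$, the parameters $b\in(1.5,1.5+\delta_0)$ with $h_{top}(F_b)=0$ do not accumulate at any point of $(1.5,1.5+\delta_0)$.
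\end{theorem}

We give a short proof of a stronger statement.

\begin{theorem}\label{thm.main}
If $1.5\le b\le 1.51$, then $h_{top}(F_b)\ge\frac16\log 2$.
\end{theorem}

Thus Theorem~\ref{thm.JZ} holds with $\delta_0=0.01$, and the set of exceptional parameters is empty.

The proof in \cite{JZ} studies the hyperbolic orbits of period $6$ that bifurcate from the orbit of period $2$ at $b=1.5$. It combines Moser's twist theorem, a classification of the nearby periodic orbits, prime ends, and the analytic continuation of hypothetical saddle connections in $b$. We work instead near the boundary of the table. For $b$ close to $1.5$ the two arcs meet at an angle of about $83\dg$. A trajectory sliding along the right arc therefore hits the left arc almost perpendicularly near a corner, and is sent back along the right arc. We show that the numbers of reflections on successive passages can be any sequence of $4$'s and $5$'s. The reflection law for such a trajectory is a system of trigonometric equations. Six values of the sine and cosine show that the system defines a self-map of a product of intervals, and a fixed point of this map is the desired trajectory.

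Several ingredients come from earlier work. The distance from a center to a trajectory is one of the coordinates used in \cite[Section 6]{JZ}. Misiurewicz and H.-K. Zhang \cite{MZ1,MZ2} bounded the entropy of stadia from below by restricting to a compact invariant set and coding its orbits by the numbers of consecutive reflections on the flat sides. Our last step follows theirs. Clarke and Ram\'irez-Ros \cite{CR} obtained symbolic dynamics for sliding trajectories in $C^1$ tables made of circular arcs. Their mechanism is the jump of curvature between arcs, and their class of tables excludes lemons. Finding an orbit with a prescribed code as a fixed point in a space of sequences is familiar from the anti-integrable limit of Aubry and Abramovici \cite{AA}; see Sterling and Meiss \cite{SM}.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec.pre} fixes the notation and records the numerical inequalities. Section~\ref{sec.slide} describes one passage along the right arc. In Section~\ref{sec.entropy} we join the passages together and prove Theorem~\ref{thm.main}. We then deduce the existence of transverse homoclinic and heteroclinic intersections.

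\section{Preliminaries}\label{sec.pre}

\subsection{Lemon billiards}
Throughout the paper $1.5\le b\le1.51$. Identify the plane with $\bC$, with $O_\ell=0$ and $O_r=b$, and let $\phi_A=\arccos(b/2)$. The boundary of $\cQ(b)$ consists of the two corners $e^{\pm i\phi_A}$ and the two open arcs
\[
\Gamma_r=\{e^{is}:|s|<\phi_A\},\qquad \Gamma_\ell=\{P(u):|u|<\phi_A\},\quad\text{where } P(u)=b-e^{iu}.
\]
The inward unit normal at $P(u)$ is $e^{iu}$.

The phase space $M_b$ consists of the pairs $(z,v)$, where $z\in\Gamma_\ell\cup\Gamma_r$ and $v$ is a unit vector pointing into the table. The map $F_b$ is defined and smooth on the open set of pairs whose next collision is not at a corner. It commutes with the symmetry $S(z,v)=(\bar z,\bar v)$. We denote by
\[
x(u,\psi)=\big(P(u),e^{i(u+\psi)}\big)
\]
the phase point that leaves $P(u)$ at angle $\psi$ from the normal.

\subsection{Topological entropy and fixed points}
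Since $F_b$ has singularities, its topological entropy can be defined in several ways. As in \cite{MZ2}, we use only a property that these definitions share: if $\Lambda\subset M_b$ is a compact invariant set on which $F_b$ is defined and continuous, then $h_{top}(F_b)\ge h_{top}(F_b|_\Lambda)$.

We also need the Hilbert cube case of Schauder's theorem \cite{Sch}.

\medskip
\noindent{\bf Schauder's Fixed Point Theorem.}
{\it Every continuous self-map of a countable product of nonempty compact intervals, with the product topology, has a fixed point.}

\subsection{A rectangle near the corner}
We write $1\dg=\pi/180$. The six values we need are
\begin{equation}\label{eq.table}
\begin{aligned}
\sin3.5\dg&>0.06, &\qquad \cos 9\dg&<0.9877, &\qquad \sin40\dg&<0.643,\\
\cos3.5\dg&>0.998, & \cos13.4\dg&>0.9727, & \cos41.5\dg&<0.75.
\end{aligned}
\end{equation}
Consider the compact rectangle
\[
K=\big\{(u,\psi):\ 0\le u\le 90\dg,\ \ 0.971\le b\sin u\le0.99,\ \ |\psi|\le3.5\dg\big\}.
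\]

\begin{lemma}\label{lem.K}
If $(u,\psi)\in K$, then
\[
0<u<\phi_A,\qquad 36.5\dg\le u\pm\psi\le45\dg,\qquad b\cos u-1\ge\tfrac18 .
\]
\end{lemma}

\begin{proof}
Note that $\frac18\le \frac{b^2}{2}-1<0.141$. Hence
\[
(b\sin\phi_A)^2=1-\Big(\frac{b^2}{2}-1\Big)^2>1-0.141^2>0.99^2,
\]
and so $u<\phi_A$. It follows that $b\cos u-1\ge \frac{b^2}{2}-1\ge\frac18$. Next, $b\sin40\dg<1.51\cdot0.643<0.971$ and $\cos\phi_A\ge0.75>\cos41.5\dg$. Therefore $40\dg<u<41.5\dg$, which gives the bounds on $u\pm\psi$.
\end{proof}

\section{Trajectories sliding along the right arc}\label{sec.slide}

The quantity $\operatorname{Im}(\bar z v)$ is constant as $z$ moves along a line with unit direction $v$. It is the signed distance from $O_\ell$ to the line. For the ray of $x(u,\psi)$ it equals
\begin{equation}\label{eq.d}
d(u,\psi):=b\sin(u+\psi)-\sin\psi=b\sin u\cos\psi+(b\cos u-1)\sin\psi .
\end{equation}

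\begin{lemma}\label{lem.first}
Let $(u,\psi)\in K$, and suppose that $d(u,\psi)=\cos\theta$ with $0<\theta<\frac{\pi}{2}$. Put $s=u+\psi+\theta-\frac\pi2$. Then $|s|<\phi_A$, the next collision of $x(u,\psi)$ is at $e^{is}\in\Gamma_r$, and the reflected ray points toward $e^{i(s+2\theta)}$.
\end{lemma}

\begin{proof}
The point $W=P(u)+e^{i(u+\psi)}$ of the ray satisfies $|W-b|=|e^{i\psi}-1|<\frac12$. So $|W|>1$, and the segment $(P(u),W]$ lies in the open disk $|z-b|<1$. Since $|P(u)|<1$, this segment crosses the unit circle exactly once. The crossing is the next collision, and it is a point $e^{it}$ with $|t|<\phi_A$.

Evaluating $\operatorname{Im}(\bar zv)$ at $z=e^{it}$ gives $\sin(u+\psi-t)=\cos\theta$. By Lemma~\ref{lem.K} and $\phi_A<45\dg$, we have $|u+\psi-t|<\frac\pi2$. Hence $u+\psi-t=\frac\pi2-\theta$, that is, $t=s$.

The tangent at $e^{is}$ has direction angle $s+\frac\pi2$, and the incoming ray has direction angle $s+\frac\pi2-\theta$. The reflected ray therefore has direction angle $s+\frac\pi2+\theta$, which is that of the chord from $e^{is}$ to $e^{i(s+2\theta)}$.
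\end{proof}

Joining one such ray to the mirror image of another gives a full passage along $\Gamma_r$; see Fig.~\ref{fig.passage}.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=4.2]
\coordinate (Or) at (1.5,0);
\coordinate (P) at (0.7412,-0.6513);
\coordinate (Q) at (0.7412,0.6513);
\draw[thick] (-41.41:1) arc (-41.41:41.41:1);
\draw[thick] (41.41:1) arc (138.59:221.41:1);
\draw[dashed,gray] (P) -- (Or) -- (Q);
\draw[dashed,gray] (0,0) -- (Or);
\draw[red,thick] (P) -- (-37.02:1) -- (-12.34:1) -- (12.34:1) -- (37.02:1) -- (Q);
\fill (0,0) circle[radius=0.01] node[below]{$O_\ell$};
\fill (Or) circle[radius=0.01] node[below]{$O_r$};
\fill (P) circle[radius=0.008] node[left]{$P(u)$};
\fill (Q) circle[radius=0.008] node[left]{$\overline{P(u')}$};
\fill (-37.02:1) circle[radius=0.008] node[below right]{$Z_0$};
\fill (-12.34:1) circle[radius=0.008] node[right]{$Z_1$};
\fill (12.34:1) circle[radius=0.008] node[right]{$Z_2$};
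\fill (37.02:1) circle[radius=0.008] node[above right]{$Z_3$};
\node at (0.44,0.22) {$\Gamma_\ell$};
\end{tikzpicture}
\caption{A passage with $n=4$ and $\psi=\psi'=0$, for $b=1.5$.}\label{fig.passage}
\end{figure}

\begin{lemma}\label{lem.passage}
Let $(u,\psi),(u',\psi')\in K$ and let $n\ge2$ be an integer. Put
\[
\theta=\frac{\pi-(u+\psi)-(u'-\psi')}{2n},
\]
and suppose that $d(u,\psi)=d(u',-\psi')=\cos\theta$. Then the next $n$ collisions of $x(u,\psi)$ are on $\Gamma_r$, and
\[
F_b^{\,n+1}x(u,\psi)=S\,x(u',\psi').
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.K} we have $0<\theta<\frac\pi2$, so Lemma~\ref{lem.first} applies to both $(u,\psi)$ and $(u',-\psi')$. It gives two angles
\[
s=u+\psi+\theta-\tfrac\pi2,\qquad s'=u'-\psi'+\theta-\tfrac\pi2
\]
in $(-\phi_A,\phi_A)$. The definition of $\theta$ says that $s+2(n-1)\theta=-s'$. Hence the points $Z_j=e^{i(s+2j\theta)}$, $0\le j\le n-1$, all lie on $\Gamma_r$, and $Z_{n-1}=e^{-is'}$. Consider the broken line
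\[
P(u),\ Z_0,\ Z_1,\ \dots,\ Z_{n-1},\ \overline{P(u')}.
\]
Its segments are chords of the strictly convex table. The reflection law holds at $Z_0$ by Lemma~\ref{lem.first} for $(u,\psi)$. It holds at $Z_{n-1}$ by the mirror image of Lemma~\ref{lem.first} for $(u',-\psi')$. It holds at the remaining $Z_j$ because the adjacent chords have equal length. So the broken line is the trajectory of $x(u,\psi)$.

It arrives at $\overline{P(u')}$ with direction $-e^{-i(u'-\psi')}$. The inward normal there is $e^{-iu'}$, so it leaves with direction $e^{-i(u'+\psi')}$. This is the phase point $S\,x(u',\psi')$.
\end{proof}

\section{Symbolic dynamics and topological entropy}\label{sec.entropy}

\subsection{Trajectories with a prescribed code}
Given sequences $n_k\in\{4,5\}$ and $(u_k,\psi_k)\in K$, $k\in\bZ$, put
\begin{equation}\label{eq.theta}
\theta_k=\frac{\pi-(u_k+\psi_k)-(u_{k+1}-\psi_{k+1})}{2n_k}.
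\end{equation}
By Lemma~\ref{lem.passage}, consecutive passages fit together if
\begin{equation}\label{eq.system}
d(u_k,\psi_k)=\cos\theta_k,\qquad d(u_k,-\psi_k)=\cos\theta_{k-1}\qquad\text{for all }k\in\bZ .
\end{equation}

\begin{proposition}\label{pro.solve}
For every $(n_k)\in\{4,5\}^{\bZ}$, the system \eqref{eq.system} has a solution in $K^{\bZ}$.
\end{proposition}

\begin{proof}
Add and subtract the two equations, using \eqref{eq.d}. The system becomes
\begin{equation}\label{eq.fixed}
b\sin u_k=\frac{\cos\theta_k+\cos\theta_{k-1}}{2\cos\psi_k},\qquad
\sin\psi_k=\frac{\cos\theta_k-\cos\theta_{k-1}}{2(b\cos u_k-1)} .
\end{equation}
We estimate the right-hand sides at an arbitrary point of $K^{\bZ}$. By Lemma~\ref{lem.K}, the numerator in \eqref{eq.theta} lies between $90\dg$ and $107\dg$. The denominator is $8$ or $10$. Hence $9\dg\le\theta_k<13.4\dg$, and \eqref{eq.table} gives
\[
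0.9727<\cos\theta_k<0.9877\qquad\text{for all }k.
\]
Since $0.998<\cos\psi_k\le1$ and $b\cos u_k-1\ge\frac18$, it follows that
\begin{gather*}
0.971<\frac{\cos\theta_k+\cos\theta_{k-1}}{2\cos\psi_k}<\frac{0.9877}{0.998}<0.99,\\
\left|\frac{\cos\theta_k-\cos\theta_{k-1}}{2(b\cos u_k-1)}\right|<4\cdot0.015=0.06<\sin3.5\dg .
\end{gather*}
By the definition of $K$, there is a unique point $(\tilde u_k,\tilde\psi_k)\in K$ such that $b\sin\tilde u_k$ and $\sin\tilde\psi_k$ equal the two right-hand sides of \eqref{eq.fixed}. This point depends continuously on the coordinates with indices $k-1$, $k$ and $k+1$. So $(u_k,\psi_k)_{k\in\bZ}\mapsto(\tilde u_k,\tilde\psi_k)_{k\in\bZ}$ is a continuous self-map of $K^{\bZ}$. By Schauder's theorem it has a fixed point, and a fixed point solves \eqref{eq.fixed}.
\end{proof}

\begin{remark}
The rectangle $K$ is suggested by the constant codes $n_k=n$. For these one can take $\psi_k=0$ and $u_k=\frac\pi2-n\theta$, where $b\cos n\theta=\cos\theta$. At $b=1.5$ this gives $u_k\approx40.6\dg$ for $n=4$ and $u_k\approx41.1\dg$ for $n=5$, while $\phi_A\approx41.4\dg$.
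\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $X$ be the set of sequences $(n_k,u_k,\psi_k)_{k\in\bZ}\in(\{4,5\}\times K)^{\bZ}$ that satisfy \eqref{eq.system}. It is compact and shift-invariant. For a sequence in $X$, write $x_k=x(u_k,\psi_k)$. Lemma~\ref{lem.passage} and the symmetry $S$ give
\[
F_b^{\,n_k+1}(S^kx_k)=S^{k+1}x_{k+1}\qquad\text{for all }k\in\bZ.
\]
So the orbit of $x_0$ is defined for all times and never meets a corner. Recording $\ell$ for a collision on $\Gamma_\ell$ and $r$ for a collision on $\Gamma_r$, its forward itinerary is
\begin{equation}\label{eq.itin}
\ell\,r^{n_0}\,\ell\,r^{n_1}\,\ell\,r^{n_2}\cdots .
\end{equation}

Let $Y\subset M_b$ be the compact set of all points $x_0$ and $Sx_0$ obtained from sequences in $X$. Since $X$ is shift-invariant, every $S^kx_k$ belongs to $Y$. Thus the orbit of a point of $Y$ returns to $Y$ every five or six steps, in both directions of time. The union of these orbits is therefore
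\[
\Lambda=Y\cup F_b(Y)\cup\dots\cup F_b^5(Y).
\]
This set is invariant. The map $F_b$ is continuous at each of its points, so $\Lambda$ is also compact.

The two arcs divide $\Lambda$ into two disjoint relatively open sets. Hence the itinerary map $\Lambda\to\{\ell,r\}^{\bN}$ is continuous, and its image $\Sigma$ is a subshift that is a factor of $F_b|_\Lambda$. By Proposition~\ref{pro.solve}, $\Sigma$ contains the sequence \eqref{eq.itin} for every choice of the $n_k\in\{4,5\}$. The first $6m$ letters of this sequence determine $n_0,\dots,n_{m-1}$, so $\Sigma$ has at least $2^m$ words of length $6m$. We conclude that
\[
h_{top}(F_b)\ge h_{top}(F_b|_\Lambda)\ge h_{top}(\Sigma)\ge\tfrac16\log2 .\qedhere
\]
\end{proof}

\subsection{Homoclinic and heteroclinic intersections}
Jin and Zhang obtain positive entropy from homoclinic intersections. Here the implication can be reversed by a theorem of Katok; see \cite[Theorem S.5.9]{KM}. It states that if a $C^2$ diffeomorphism of a closed surface has an ergodic invariant probability measure of positive entropy, then every neighborhood of the support of the measure contains a hyperbolic horseshoe. This theorem was not used above.

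\begin{corollary}\label{cor.homoclinic}
For every $b\in[1.5,1.51]$, the map $F_b$ has a hyperbolic horseshoe. In particular, it has hyperbolic periodic points with transverse homoclinic and heteroclinic intersections.
\end{corollary}

\begin{proof}
The collisions of the compact set $\Lambda$ stay away from the corners. Round off the corners in small neighborhoods to obtain a $C^\infty$ table with positive curvature. Its billiard map is a smooth diffeomorphism of an open annulus and agrees with $F_b$ near $\Lambda$. After a modification near the two ends of the annulus, it extends to a smooth diffeomorphism of the sphere. By the variational principle, $\Lambda$ carries an ergodic measure of positive entropy. Katok's theorem then gives a horseshoe in the neighborhood of $\Lambda$ on which the two maps agree.
\end{proof}

\begin{remark}
The horseshoe in Corollary~\ref{cor.homoclinic} consists of sliding trajectories. Our argument gives no information on the separatrices of the period $6$ orbits near the center of the phase space, for which we refer to \cite{JZ}.
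\end{remark}

\end{document}
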